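\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,alltt}

\newcommand{\LEXP}{\mathcal{LEXP}}
\newcommand{\REXP}{\mathcal{REXP}}
\newcommand{\EXP}{\mathcal{EXP}}
\newcommand{\AST}{\mathcal{AST}}
\newcommand{\UAST}{\mathcal{UAST}}
\newcommand{\PAST}{\mathcal{PAST}}
\newcommand{\UPAST}{\mathcal{UPAST}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\term}{{\downarrow}}
\newcommand{\while}[2]{\mathtt{while}\,(#1)\,\{#2\}}

\begin{document}

\title{A Short Proof of the Hardness of Almost--Sure Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kaminski and Katoen determined the exact place in the arithmetical hierarchy
of seven problems about expected outcomes and (universal) (positive)
almost--sure termination of probabilistic programs. This paper gives a short
proof of their entire classification. All hardness results are derived from
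one two--line program and one syntactic transformation, which turns an
expected outcome into an expected runtime. The reductions start from the
definition of the hierarchy. They need no step--by--step simulation of
programs and no previously known complete problem.
\end{abstract}

\section{Introduction}

A probabilistic program~\cite{kozen,mciver} may branch on the toss of a coin.
Its result and its runtime are thus random variables, and two kinds of
questions arise:
\begin{enumerate}
\item Expected outcomes: How does the expected final value of a variable
compare with a given rational?
\item Termination: Does the program halt with probability one
(\emph{almost surely}), or even in finite expected time (\emph{positively}
almost surely)? Does it do so on every input (\emph{universally})?
\end{enumerate}
Kaminski and Katoen~\cite{kk15}, extending~\cite{kk14}, settled the hardness
of all these questions. Recognizing strict lower bounds, strict upper bounds,
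and exact values of expected outcomes is $\Sigma^0_1$--, $\Sigma^0_2$--, and
$\Pi^0_2$--complete, respectively. Almost--sure termination is
$\Pi^0_2$--complete, and so is its universal version. Positive almost--sure
termination is $\Sigma^0_2$--complete, while its universal version is
$\Pi^0_3$--complete. Later work treats (co)variances and the finiteness of
expected values~\cite{kkm16,kkm19,thesis}. Avanzini
\emph{et al.}~\cite{avanzini} carry the classification over to quantum
programs. Majumdar and Sathiyanarayana~\cite{majumdar} show that positive
almost--sure termination becomes $\Pi^1_1$--complete in the presence of
non--determinism, using programs in which each coin toss decides between going
on and stopping.

The proof in~\cite{kk15} builds five probabilistic programs for its main
reductions. It rests on the completeness of the halting problem, the universal
halting problem, and the cofiniteness problem. For positive termination it runs
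an interpreter, one step at a time, on an enumeration of all inputs, and the
cost of the interpreter's rounds enters the analysis.

In this paper, we prove the same seven results without these tools. Let $N$ be
the position of the first failure in an infinite sequence of searches. We give
a program that terminates with probability $1-2^{-N}$ and has expected outcome
exactly $N$ (Lemma~\ref{lem:search}). This settles five of the problems. For
the other two, we show that the expected outcome of \emph{any} program can be
turned into an expected runtime, by placing a double--or--nothing bet in every
loop (Lemma~\ref{lem:bet}). The time that the searches take plays no role, so
they may evaluate an arbitrary decidable relation. Hence the reductions apply
directly to quantifier prefixes, and the $\Pi^0_3$ case costs only one
uninitialized variable.

Several ingredients have earlier sources. Selecting a search by a geometric
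distribution, and offsetting a probability $2^{-k}$ by an outcome or a delay of
size $2^k$, are ideas of~\cite{kk15}. Our membership arguments are also theirs,
in condensed form. Stopping a computation at random and reweighting the
survivors is the ``Russian roulette'' of Monte Carlo
methods~\cite{hammersley}. A doubling loop followed by a countdown, which is
the St.~Petersburg game, serves in~\cite{kkmo} to show that finite expected
runtime is not preserved by sequential composition. Our contribution is to
isolate Lemma~\ref{lem:bet} and to derive the whole classification from it and
a single program.

\section{Preliminaries}

Programs, rationals, and other finite objects are identified with their codes
in $\mathbb N=\{0,1,\dots\}$.

\begin{definition}[Arithmetical Hierarchy and Completeness~\cite{odifreddi}]
A set $A$ is in $\Sigma^0_n$ if, for some decidable relation $R$,
\[
x\in A \iff \exists y_1\,\forall y_2\,\exists y_3\cdots\colon
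R(x,y_1,\dots,y_n)~,
\]
with $n$ alternating quantifiers over $\mathbb N$. The class $\Pi^0_n$ consists
of the complements of these sets. A set $B$ is \textbf{hard} for a class if
every $A$ in the class has a computable function $f$ with
$x\in A\iff f(x)\in B$. It is \textbf{complete} if it also belongs to the
class.
\end{definition}
Adjacent quantifiers of the same kind can be merged. In particular, $\Pi^0_2$
contains $\Pi^0_1$ and is closed under intersection and universal
quantification.

\section{Probabilistic Programs}

We work with the language and the step count of~\cite{kk15}.

\begin{definition}[Syntax and Semantics]
\textbf{Programs} are generated by
\[
P ~::=~ v:=e \;\mid\; P;P \;\mid\; \{P\}\,[p]\,\{P\} \;\mid\; \while{b}{P}~,
\]
where $v$ is a variable, $e$ an arithmetical expression, $b$ a Boolean
combination of comparisons, and $p\in[0,1]$ a rational. A program without
choices $[p]$ is \textbf{ordinary}. An \textbf{input} $\eta$ assigns
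non--negative rationals to the finitely many variables under consideration.
With $\term$ denoting a finished program, the \textbf{steps} are
\begin{align*}
\langle v:=e,\eta\rangle
  &\vdash \langle\term,\eta[v\mapsto\max\{\eta(e),0\}]\rangle,\\
\langle \{P_1\}\,[p]\,\{P_2\},\eta\rangle
  &\vdash \langle P_1,\eta\rangle && \text{with probability } p,\\
\langle \{P_1\}\,[p]\,\{P_2\},\eta\rangle
  &\vdash \langle P_2,\eta\rangle && \text{with probability } 1-p,\\
\langle \while{b}{B},\eta\rangle
  &\vdash \langle B;\while{b}{B},\eta\rangle && \text{if } \eta\models b,\tag{$*$}\\
\langle \while{b}{B},\eta\rangle
  &\vdash \langle \term,\eta\rangle && \text{if } \eta\not\models b,\\
\langle \term;P_2,\eta\rangle &\vdash \langle P_2,\eta\rangle~.
\end{align*}
Moreover, each step $\langle P_1,\eta\rangle\vdash\langle P_1',\eta'\rangle$
induces a step $\langle P_1;P_2,\eta\rangle\vdash\langle P_1';P_2,\eta'\rangle$
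of the same probability. A step that comes from $(*)$ is an \textbf{iteration}.
A \textbf{run} is a maximal sequence of steps, together with the branches
chosen along it.
\end{definition}
The coin tosses induce the usual probability measure on the runs from
$\langle P,\eta\rangle$, and we write $\mathbb E$ for the expectation under it.
The only result we import is that every partial computable function on the
natural numbers is computed by an ordinary program~\cite{kfoury}.

To estimate runtimes, it is enough to count iterations. Let $|P|$ be the number
of symbols in $P$.

\begin{lemma}\label{lem:steps}
If a run of $P$ has $T$ steps, of which $I$ are iterations, then
$I\le T\le |P|\cdot(I+1)$. Here $T$ and $I$ may be infinite.
\end{lemma}
\begin{proof}
Follow the length of the program that remains to be executed, which starts at
$|P|$. An iteration copies the body of a loop of $P$ and so adds at most
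$|P|-1$ symbols. Every other step removes at least one symbol. Hence there are
at most $|P|+I\cdot(|P|-1)$ other steps. \qed
\end{proof}

\section{Expected Outcomes and Termination Probabilities}

For a finite run $\rho$, let $\Prob(\rho)$ be its probability and $\rho(v)$ the
final value of $v$.

\begin{definition}[Quantities and Problem Sets~\cite{kk15}]
The \textbf{expected outcome} of $v$, the \textbf{termination probability}, and
the \textbf{expected runtime} of $P$ on $\eta$ are
\begin{gather*}
\E_{P,\eta}(v)=\sum_\rho \Prob(\rho)\,\rho(v)~,\qquad
\Prob_{P,\eta}(\term)=\sum_\rho \Prob(\rho)~,\\
\E_{P,\eta}(\term)=\mathbb E[T]=\sum_{k\ge0}\Prob(T>k)~,
\end{gather*}
where $\rho$ ranges over the finite runs from $\langle P,\eta\rangle$ and $T$
is the number of steps.\footnote{This is the expected runtime described in the
text of~\cite{kk15}. In the formula displayed there, the inner sum has to be
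read as the probability of terminating \emph{within} $k$ steps.}
For rational $q\ge 0$, we set
\begin{align*}
(P,\eta,v,q)\in\LEXP &\iff q<\E_{P,\eta}(v)~,\\
(P,\eta,v,q)\in\REXP &\iff q>\E_{P,\eta}(v)~,\\
(P,\eta,v,q)\in\EXP  &\iff q=\E_{P,\eta}(v)~,\\
(P,\eta)\in\AST  &\iff \Prob_{P,\eta}(\term)=1~,\\
(P,\eta)\in\PAST &\iff \E_{P,\eta}(\term)<\infty~.
\end{align*}
Finally, $P\in\UAST$ if $(P,\eta)\in\AST$ for all $\eta$, and $P\in\UPAST$ if
$(P,\eta)\in\PAST$ for all $\eta$.
\end{definition}
One observation will give all membership results:

\begin{lemma}\label{lem:member}
Let $s$ be any of the three quantities above. As conditions on $(P,\eta,v,q)$,
``$q<s$'' is $\Sigma^0_1$, ``$q\le s$'' is $\Pi^0_2$, and ``$s<\infty$'' is
$\Sigma^0_2$.
\end{lemma}
\begin{proof}
Restrict the first two sums to runs of at most $k$ steps, and the third to its
first $k$ terms. The resulting rational $s_k$ can be computed by exploring all
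runs up to depth $k$, and $s=\sup_k s_k$. The three conditions are therefore
equivalent to
\[
\exists k\colon q<s_k~,\qquad
\forall n\,\exists k\colon q-2^{-n}<s_k~,\qquad
\exists n\,\forall k\colon s_k\le n~,
\]
respectively. \qed
\end{proof}

\section{The Hardness of Expected Outcomes}

We first express the relevant quantifier prefixes by a single number. For a
decidable relation $R\subseteq\mathbb N^4$, let
\[
N(x,n)=\min\{\,y \mid \forall z\colon\neg R(x,n,y,z)\,\}~,
\qquad\text{where } \min\emptyset=\infty~.
\]
So $N(x,n)$ is the first $y$ for which the search for a witness $z$ fails. By
the definition of the hierarchy, a set $A$ in one of the following classes has
a decidable $R$ such that
\begin{alignat}{3}
\Sigma^0_1\colon\quad x\in A &\iff \exists z\colon R
  &&\iff N(x,n)=\infty~,\label{s1}\\
\Pi^0_2\colon\quad x\in A &\iff \forall y\,\exists z\colon R
  &&\iff N(x,n)=\infty~,\label{p2}\\
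\Sigma^0_2\colon\quad x\in A &\iff \exists y\,\forall z\colon\neg R
  &&\iff N(x,n)<\infty~,\label{s2}\\
\Pi^0_3\colon\quad x\in A &\iff \forall n\,\exists y\,\forall z\colon\neg R
  &&\iff \forall n\colon N(x,n)<\infty~.\label{p3}
\end{alignat}
In (\ref{s1})--(\ref{s2}), $R$ ignores $n$. In (\ref{s1}) it also ignores $y$,
so there $N(x,n)\in\{0,\infty\}$.

Given $R$, let $S_x$ be an ordinary program that reads the variables $u$ and
$i$ and tests $R(x,\lceil u\rceil,i,z)$ for $z=0,1,2,\dots$, halting at the
first success. It rounds $u$ by counting down a copy of it. It writes only to
private variables, which it initializes itself. The number $x$ enters through
one assignment, so $S_x$ is computable from $x$. All our reductions are built
on the following program $G_x$:
\begin{alltt}
\(i\) := 0; \(v\) := 1; \(c\) := 0;
while (\(c=0\))\{ \(S\sb{x}\); \(i\) := \(i+1\); \(v\) := \(2v\); \{\(c\) := 0\}[1/2]\{\(c\) := 1\} \}
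\end{alltt}

\begin{lemma}\label{lem:search}
Let $\eta$ be any input and $N=N(x,\lceil\eta(u)\rceil)$. Then, with
$2^{-\infty}=0$,
\[
\Prob_{G_x,\eta}(\term)=\E_{G_x,\eta}(c)=1-2^{-N}
\qquad\text{and}\qquad \E_{G_x,\eta}(v)=N~.
\]
\end{lemma}
\begin{proof}
Round $j$ of the displayed loop calls $S_x$ with $i=j-1$. The calls in rounds
$j\le N$ return. If $N$ is finite, the call in round $N+1$ does not. The finite
runs are thus those that leave the loop after round $j$, one for each integer
$1\le j\le N$. Such a run has probability $2^{-j}$ and ends with $c=1$ and
$v=2^j$. Summing over $j$ gives the claim. \qed
\end{proof}
From now on, $\eta_0$ denotes the input that is zero everywhere.

\begin{theorem}\label{thm:exp}
$\LEXP$ is $\Sigma^0_1$--complete, $\REXP$ is $\Sigma^0_2$--complete, and
$\EXP$ is $\Pi^0_2$--complete.
\end{theorem}
\begin{proof}
For membership, apply Lemma~\ref{lem:member} to $s=\E_{P,\eta}(v)$. The three
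sets are defined by $q<s$, by $\neg(q\le s)$, and by
$(q\le s)\wedge\neg(q<s)$.

For hardness, let $A$ be in the respective class and choose $R$ as in
(\ref{s1}), (\ref{s2}), or (\ref{p2}). Map $x$ to $(G_x,\eta_0,c,\frac12)$ for
$\LEXP$, and to $(G_x,\eta_0,c,1)$ for $\REXP$ and $\EXP$.

\emph{Correctness of the reductions:} By Lemma~\ref{lem:search}, the expected
outcome of $c$ is $1-2^{-N}$ with $N=N(x,0)$. In case (\ref{s1}) it is $1$ if
$x\in A$ and $0$ otherwise. In the other two cases, it is below $1$ iff
$N<\infty$ and equal to $1$ iff $N=\infty$. \qed
\end{proof}

\section{The Hardness of Probabilistic Termination}

Almost--sure termination needs no further construction:

\begin{theorem}\label{thm:ast}
$\AST$ and $\UAST$ are $\Pi^0_2$--complete.
\end{theorem}
\begin{proof}
$\AST$ is defined by $1\le\Prob_{P,\eta}(\term)$, which is $\Pi^0_2$ by
Lemma~\ref{lem:member}. The additional quantifier $\forall\eta$ keeps $\UAST$
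in $\Pi^0_2$.

For hardness, let $A\in\Pi^0_2$ and choose $R$ as in (\ref{p2}). By
Lemma~\ref{lem:search}, on each input $G_x$ terminates almost surely iff
$x\in A$. So $x\mapsto(G_x,\eta_0)$ and $x\mapsto G_x$ reduce $A$ to $\AST$ and
$\UAST$. \qed
\end{proof}
For positive termination we use the other half of Lemma~\ref{lem:search}: the
expected outcome of $v$ is finite iff some search fails. A diverging run adds
nothing to an expected outcome, but it makes the expected runtime infinite. The
next lemma cuts off such runs without changing the expected outcome, and then
spends the outcome as time.

\begin{lemma}[From Outcomes to Runtimes]\label{lem:bet}
From a program $P$ and a variable $v$ one can compute a program $\widehat P$
such that, for every input $\eta$,
\[
\E_{P,\eta}(v)~\le~\E_{\widehat P,\eta}(\term)~\le~
|\widehat P|\cdot\big(\E_{P,\eta}(v)+4\big)~.
\]
\end{lemma}
\begin{proof}
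Take a fresh variable $m$. Obtain $P^\circ$ from $P$ by rewriting every loop
$\while{b}{B}$, including the nested ones, into
\begin{alltt}
while (\(b \wedge m>0\))\{ \{\(m\) := \(2m\)\}[1/2]\{\(m\) := 0\}; \(B\) \}
\end{alltt}
We call the inserted choice a \emph{bet}. It is \emph{won} if $m$ is doubled
and \emph{lost} otherwise. Let $\widehat P$ be the
program\footnote{The product $m\cdot v$ is a convenience. For $P=G_x$, our only
application, one can drop it and double $m$ whenever $v$ is doubled. Addition
and subtraction therefore suffice.}
\begin{alltt}
\(m\) := 1; \(P\sp{\circ}\); \(m\) := \(m\cdot{}v\); while (\(m>0\))\{ \(m\) := \(m-1\) \}
\end{alltt}
Run $\widehat P$ on $\eta$. Let $K$ be the number of iterations performed
within $P^\circ$, and let $M$ be the value assigned by $m:=m\cdot v$, with
$M=0$ if this assignment is never reached.

\emph{There are few iterations within $P^\circ$.} Each of them begins with a
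bet, and after a lost bet all guards of $P^\circ$ are false. So $K>k$ requires
the first $k$ bets to be won. Hence $\Prob(K>k)\le2^{-k}$ and
$\mathbb E[K]\le2$.

\emph{The expected outcome is preserved.} If a bet is lost, then $M=0$. As long
as all bets are won, $m>0$ holds and $P^\circ$ acts on the other variables
exactly like $P$. Deleting the bets is thus a bijection from the finite runs of
$P^\circ$ without a lost bet onto the finite runs of $P$. If a finite run
$\rho$ of $P$ has $k$ iterations, its counterpart has probability
$2^{-k}\,\Prob(\rho)$ and yields $M=2^k\rho(v)$. The powers of two cancel, so
\[
\mathbb E[M]=\sum_\rho\Prob(\rho)\,\rho(v)=\E_{P,\eta}(v)~.
\]

The final loop performs $\lceil M\rceil$ iterations, so $\widehat P$ performs
$I=K+\lceil M\rceil$ in total. Consequently,
$\E_{P,\eta}(v)\le\mathbb E[I]\le\E_{P,\eta}(v)+3$. Taking expectations in
Lemma~\ref{lem:steps} completes the proof. \qed
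\end{proof}

\begin{theorem}\label{thm:past}
$\PAST$ is $\Sigma^0_2$--complete and $\UPAST$ is $\Pi^0_3$--complete.
\end{theorem}
\begin{proof}
$\PAST\in\Sigma^0_2$ by Lemma~\ref{lem:member}, and prefixing $\forall\eta$
gives $\UPAST\in\Pi^0_3$.

For hardness, let $A\in\Sigma^0_2$ or $A\in\Pi^0_3$ and choose $R$ as in
(\ref{s2}) or (\ref{p3}), respectively. Apply Lemma~\ref{lem:bet} to $G_x$ and
$v$. Map $x$ to $(\widehat{G_x},\eta_0)$ in the first case and to
$\widehat{G_x}$ in the second.

\emph{Correctness of the reductions:} By Lemmas~\ref{lem:bet}
and~\ref{lem:search}, for every $\eta$,
\[
(\widehat{G_x},\eta)\in\PAST \iff \E_{G_x,\eta}(v)<\infty
\iff N(x,\lceil\eta(u)\rceil)<\infty~.
\]
In case (\ref{s2}), the last condition says $x\in A$. In case (\ref{p3}), note
that $\lceil\eta(u)\rceil$ ranges over all of $\mathbb N$ as $\eta$ varies. So
$\widehat{G_x}\in\UPAST$ iff $N(x,n)<\infty$ for all $n$, that is, iff
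$x\in A$. \qed
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:exp}--\ref{thm:past} are the seven completeness results of
Kaminski and Katoen~\cite{kk15}. Each reduction asks whether the same number
$N$ is finite, and reads the answer off $1-2^{-N}$ or off $N$ itself.
Table~\ref{tab} lists them.

\begin{table}[h]
\caption{The seven reductions. In the first row, $N\in\{0,\infty\}$.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Problem & Complete for & Instance & Accepted iff\\
\hline
$\LEXP$  & $\Sigma^0_1$ & $(G_x,\eta_0,c,\frac12)$ & $N(x,0)=\infty$\\
$\REXP$  & $\Sigma^0_2$ & $(G_x,\eta_0,c,1)$       & $N(x,0)<\infty$\\
$\EXP$   & $\Pi^0_2$    & $(G_x,\eta_0,c,1)$       & $N(x,0)=\infty$\\
$\AST$   & $\Pi^0_2$    & $(G_x,\eta_0)$           & $N(x,0)=\infty$\\
$\UAST$  & $\Pi^0_2$    & $G_x$                    & $\forall n\colon N(x,n)=\infty$\\
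$\PAST$  & $\Sigma^0_2$ & $(\widehat{G_x},\eta_0)$ & $N(x,0)<\infty$\\
$\UPAST$ & $\Pi^0_3$    & $\widehat{G_x}$          & $\forall n\colon N(x,n)<\infty$\\
\hline
\end{tabular}
\end{table}

The table also shows why only positive termination becomes harder when all
inputs are considered. The condition $N=\infty$ begins with a universal
quantifier, which absorbs the quantifier over inputs. The condition $N<\infty$
begins with an existential one, which does not.

\end{document}
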